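\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lspace}{(\mathscr{E},\mathscr{L},\mathscr{B})}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Recovering the groupoid from the algebra of a reversible labelled space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the groupoid of a labelled space whose shift is a homeomorphism can be recovered from its algebra over any field, without reference to a diagonal, a grading or an involution. The algebras in question are the algebraic crossed products $C(X,k)\rtimes\Z$ by arbitrary homeomorphisms of compact totally disconnected spaces. We prove that every isomorphism between two of them is induced by a flip conjugacy and a cocycle, up to an inner automorphism. We also prove that two of them are Morita equivalent exactly when the systems are Kakutani equivalent up to a flip. Finally, we deduce that the Carlsen--Matsumoto algebra over a field of a minimal subshift determines the subshift up to flip conjugacy.
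\end{abstract}

\maketitle

\section{Introduction}

Labelled spaces were introduced by Bates and Pask \cite{BP} as a common setting for the C*-algebras of graphs, ultragraphs and subshifts. Boava, de Castro and Mortari \cite{BCM} attached to each labelled space the Renault--Deaconu groupoid of a shift map, and proved that this groupoid models the C*-algebra. The same groupoid models the Leavitt labelled path algebra over a field \cite{BCGW1}.

Once a model is available, one wants to know how much of it the algebra remembers. A C*-algebra may remember very little. For instance, the crossed products of Cantor minimal systems are C*-algebras of labelled spaces (see \cite{JKKP} and Subsection \ref{sub:rev}), and by the theorem of Giordano, Putnam and Skau \cite{GPS} they retain only the strong orbit equivalence class of the system.

The known reconstruction theorems ask for more than an isomorphism of algebras. Most of them require that the diagonal be preserved \cite{GPS,ABHS,Ste,BCGW2}. Others require a $*$-isomorphism with integer coefficients \cite{JS,Car}, or an isometric isomorphism of $L^p$-completions with $p\neq2$ \cite{CGT}. Recently, Bilich and Dor-On \cite{BD} showed that for finite graphs a graded Morita equivalence is enough to recover the two-sided shift. What a bare isomorphism over a field remembers is a well-known problem already for finite graphs \cite{CH}.

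This paper solves the problem for \emph{reversible} labelled spaces, those whose shift is a homeomorphism of a compact space. Their algebras are the crossed products
\[A(X,T)=C(X,k)\rtimes_T\Z,\]
where $k$ is a field, $T$ is a homeomorphism of a compact totally disconnected space $X$, and $C(X,k)$ consists of the locally constant functions. We prove in Theorem \ref{thm:main} that two such algebras are isomorphic if and only if their groupoids are isomorphic, and Morita equivalent if and only if their groupoids are equivalent. In fact, every isomorphism preserves the diagonal after composition with an inner automorphism. Nothing is assumed about the field, minimality or periodic points. To our knowledge the result is new even for minimal subshifts and $k=\mathbb{C}$.

It follows that topological entropy is an invariant of the algebra, and that one simple C*-algebra is the completion of uncountably many pairwise non-isomorphic algebras of labelled spaces. The theorem also has consequences for non-reversible spaces, such as those of one-sided minimal subshifts. We do not settle the purely infinite case: our argument needs orbits with two ends, and says nothing about the Leavitt algebra $L_2$ and its Cuntz splice.

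The main step is to characterize the modules that come from orbits without mentioning the diagonal. They turn out to be the finitely generated flat modules that grow linearly and have two ends. Ends are measured by almost invariant subspaces, a linear version of the almost invariant sets in Stallings' theory of ends of groups. Recovering a space from distinguished representations is an old strategy, used for semicrossed products in \cite{AJ,DK} and for uniform Roe algebras in \cite{SW}. In our setting there need be no characters and no finite rank operators to start from. The final step is a relative dimension count in the spirit of the index for quantum walks \cite{GNVW}. It plays the part that Boyle's theorem on bounded orbit equivalence \cite{BT} plays in the diagonal-preserving theory.

After fixing notation, we characterize the orbit modules in Section \ref{sec:modules}, and show in Section \ref{sec:cont} that the resulting correspondence between orbits is continuous. Section \ref{sec:main} contains the proof of the main theorem, and Section \ref{sec:appl} its applications.

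\section{Preliminaries}

Throughout, $k$ is a field. Modules are unital left modules. Isomorphisms and Morita equivalences of algebras are $k$-linear unless we say otherwise.

\subsection{Labelled spaces and their algebras}\label{sub:lab}

We follow the conventions of \cite{BCM}, and all labelled spaces $\lspace$ are weakly left-resolving and normal. For $F\in\mathscr{B}$ and a word $\alpha$, the set $r(F,\alpha)$ consists of the ranges of the paths that start in $F$ and have label $\alpha$, and $r(\alpha)=r(\mathscr{E}^0,\alpha)$. The algebra $L_k\lspace$ of \cite{BCGW1} is generated by elements $p_F$, for $F\in\mathscr{B}$, and $s_a,s_a^*$, for each letter $a$, subject to the following relations.
\begin{enumerate}[(i)]
\item $p_\emptyset=0$, $p_{F\cap G}=p_Fp_G$ and $p_{F\cup G}=p_F+p_G-p_{F\cap G}$.
\item $p_Fs_a=s_ap_{r(F,a)}$ and $s_a^*p_F=p_{r(F,a)}s_a^*$.
\item $s_a^*s_a=p_{r(a)}$, $s_as_a^*s_a=s_a$, $s_a^*s_as_a^*=s_a^*$, and $s_a^*s_b=0$ for $a\neq b$.
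\item $p_F=\sum_as_ap_{r(F,a)}s_a^*$ whenever the edges leaving $F$ carry finitely many labels and $F$ contains no non-empty member of $\mathscr{B}$ consisting of sinks.
\end{enumerate}
It is spanned by the elements $s_\alpha p_Fs_\beta^*$. Those with $\alpha=\beta$ span a commutative subalgebra, the \emph{diagonal}.

By \cite[Section 4]{BCM}, the groupoid $\Gamma$ of the labelled space is the Renault--Deaconu groupoid of a local homeomorphism $\sigma$, defined on an open subset of the tight spectrum $\mathsf{T}$. By \cite{BCGW1}, $L_k\lspace$ is the Steinberg algebra of $\Gamma$.

\subsection{Reversible labelled spaces}\label{sub:rev}

A \emph{system} is a pair $(X,T)$, where $X$ is a non-empty compact totally disconnected Hausdorff space and $T$ is a homeomorphism of $X$. We write $C(X)$ for the algebra of locally constant functions $X\to k$, and set
\[A(X,T)=\bigoplus_{i\in\Z}u^iC(X),\qquad ufu^{-1}=f\circ T^{-1}.\]
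This is the Steinberg algebra of the transformation groupoid of $T$, and $C(X)$ is its diagonal. For $A=A(X,T)$ we put $A_{\geq i}=\bigoplus_{j\geq i}u^jC(X)$, and define $A_{\leq i}$ likewise.

\begin{definition}
A labelled space is \emph{reversible} if $\mathsf{T}$ is compact and $\sigma$ is a homeomorphism of $\mathsf{T}$ onto itself.
\end{definition}

In this case $\Gamma$ is the transformation groupoid of $\sigma$, and $L_k\lspace\cong A(\mathsf{T},\sigma)$. Every system $(X,T)$ arises in this way. Indeed, take $X$ as the set of vertices, draw an edge from each $x$ to $Tx$, give all edges the same label, and let $\mathscr{B}$ consist of the clopen sets.

\subsection{Equivalences between systems}\label{sub:equiv}

A \emph{flip} of a system $(Y,S)$ is a system $(Y,S')$ such that $S'=S^{-1}$ on some clopen invariant set and $S'=S$ on its complement. A flip changes neither the groupoid nor the algebra with its diagonal. If $S$ has a dense orbit, its only flips are $S$ and $S^{-1}$.

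Two systems are \emph{Kakutani equivalent} if each has a clopen subset meeting every orbit such that the two first return maps are conjugate. This is the discrete form of flow equivalence, and it implies that the groupoids are equivalent.

A \emph{height function} on $(Y,S)$ is a continuous map $d:Y\to\{0,1,2,\ldots\}$ that does not vanish identically on any orbit. By compactness, all orbits visit $\{d>0\}$ with uniformly bounded gaps. Let
\[Y^d=\{(y,l)\ |\ y\in Y,\ 0\leq l<d(y)\}.\]
Define $S^d(y,l)=(y,l+1)$ if $l+1<d(y)$. Otherwise let $S^d(y,l)=(S^jy,0)$, where $j\geq1$ is least with $d(S^jy)>0$. Then $(Y^d,S^d)$ is a system that is Kakutani equivalent to $(Y,S)$.

\subsection{Orbit modules}\label{sub:orbit}

Let $A=A(X,T)$. The \emph{orbit module} $V_x$ of a point $x\in X$ has basis $\{\delta_i\}_{i\in\Z}$, with
\[u\delta_i=\delta_{i+1},\qquad f\delta_i=f(T^ix)\delta_i.\]
We use this basis also when $x$ is periodic. The \emph{support} of a vector is the set of indices of its non-zero coordinates. For an interval $I\subseteq\Z$, we write $V_x^{I}$ for the space of vectors supported in $I$, with abbreviations such as $V_x^{\geq j}$. An element of $\bigoplus_{|i|\leq c}u^iC(X)$ moves supports by at most $c$, and we say that it has \emph{band} $c$.

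The following facts will be used repeatedly.
\begin{enumerate}[(O1)]
\item $V_x$ is cyclic. It is also flat, being the direct limit of the projective modules $A1_U$ over the clopen neighbourhoods $U$ of $x$.
\item The map $\delta_i\mapsto\delta_{i+j}$ is an isomorphism $V_{T^jx}\to V_x$. Conversely, if $V_x\cong V_{x'}$ then $x$ and $x'$ lie in the same orbit, as one sees from the characters of $C(X)$ that occur.
\item An endomorphism of $V_x$ is determined by the image of $\delta_0$, which can be any vector in $\spn\{\delta_j\ |\ T^jx=x\}$. So the endomorphism ring is $k$ or a Laurent polynomial ring. The automorphisms are the non-zero scalar multiples of the translations $\delta_i\mapsto\delta_{i+j}$ with $T^jx=x$.
\item If $a=\sum_iu^if_i$, then $a\delta_0=\sum_if_i(x)\delta_i$ in $V_x$. Thus $a$ is determined by the vectors $a\delta_0\in V_x$, and every vector of $V_x$ has this form. An equality $a\delta_0=a'\delta_0$ that holds at one point holds on a neighbourhood of that point.
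\end{enumerate}

\section{The modules associated with the orbits}\label{sec:modules}

Two subspaces of a vector space are \emph{commensurable}, written $U\sim U'$, if each is contained in the sum of the other and a finite-dimensional subspace. A subspace $U$ of an $A$-module is \emph{almost invariant} if $(U+aU)/U$ is finite-dimensional for every $a\in A$. An intersection of two almost invariant subspaces is almost invariant.

\begin{lemma}\label{lem:ends}
Up to commensurability, the almost invariant subspaces of $V_x$ are $0$, $V_x^{\geq0}$, $V_x^{\leq0}$ and $V_x$.
\end{lemma}

\begin{proof}
These four subspaces are almost invariant because every element of $A$ has finite band. Let $U$ be almost invariant, and choose $N$ with $u^{\pm1}U\subseteq U+V_x^{[-N,N]}$. By induction,
\[u^mU\subseteq U+V_x^{[-N,N+m-1]}\qquad(m\geq1).\]
Suppose that $U$ contains a vector $\xi$ whose support has largest element $t>N$. For large $m$ we have $u^m\xi\in V_x^{\geq-N}$. Subtracting a suitable vector of $V_x^{[-N,N+m-1]}$ from $u^m\xi$, we obtain a vector of $U\cap V_x^{\geq-N}$ whose support has largest element $t+m$. Since this holds for all large $m$, the space $U\cap V_x^{\geq-N}$ has finite codimension in $V_x^{\geq-N}$.

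Hence either $U\subseteq V_x^{\leq N}$, or $U$ contains a subspace of finite codimension in $V_x^{\geq0}$. In the same way, either $U\subseteq V_x^{\geq-N}$, or $U$ contains a subspace of finite codimension in $V_x^{\leq0}$. The four combinations give the four classes.
\end{proof}

The next result is a converse. Its hypotheses do not mention $C(X)$.

\begin{proposition}\label{prop:char}
Let $W$ be a non-zero finitely generated flat module over $A=A(X,T)$. Suppose that:
\begin{enumerate}[(i)]
\item $W$ has at most four commensurability classes of almost invariant subspaces;
\item there is a constant $K$ such that, for every finite-dimensional subspace $W_0\subseteq W$,
\[\limsup_{m\to\infty}\frac1m\dim\sum_{j=0}^{m-1}u^jW_0\leq K.\]
\end{enumerate}
Then $W\cong V_x$ for some $x\in X$.
\end{proposition}

\begin{proof}
Let $W_0$ be a finite-dimensional generating subspace, and set
\[P_i=A_{\geq i}W_0=u^iP_0,\qquad Q_i=A_{\leq i}W_0=u^iQ_0.\]

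We first show that $P_1\neq P_0$. Otherwise, the column $\xi\in W^m$ formed by a basis of $W_0$ satisfies $\xi=a\xi$ for some matrix $a\in M_m(A_{\geq1})$. Left multiplication by $1-a$ is injective on the right module $A^m$, because it preserves the non-zero homogeneous component of lowest degree. By flatness, $1-a$ is injective on $W^m$. So $\xi=0$, a contradiction.

Next, suppose that $\xi_1,\ldots,\xi_r\in P_0$ are linearly independent modulo $P_1$. Since $u^j$ induces an isomorphism $P_0/P_1\to P_j/P_{j+1}$, the vectors $u^j\xi_l$ are linearly independent. Then $r\leq K$ by (ii). Therefore all the quotients $P_i/P_{i+1}$ are non-zero and finite-dimensional. The same arguments apply to $Q_i/Q_{i-1}$.

Each $a\in A$ maps $P_0$ into some $P_i$, and $Q_0$ into some $Q_i$. It follows that $P_0$ and $Q_0$ are almost invariant subspaces of infinite dimension and infinite codimension. Since $P_0+Q_0=W$, neither of them is contained in the other modulo a finite-dimensional subspace. By (i), the almost invariant subspaces are, up to commensurability, exactly $0$, $P_0$, $Q_0$ and $W$.

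For $i\geq0$, the subspace $P_{-i}\cap Q_i$ is almost invariant. It is contained in both $P_0$ and $Q_0$ modulo finite-dimensional subspaces, so it can only be commensurable with $0$. These finite-dimensional subspaces are invariant under $C(X)$, and their union is $W$.

The algebra $C(X)$ is commutative and spanned by idempotents, and its characters are the point evaluations. Therefore
\[W=\bigoplus_{x\in X}W(x),\qquad W(x)=\{\xi\ |\ f\xi=f(x)\xi\text{ for all }f\in C(X)\},\]
and $uW(x)=W(Tx)$. Moreover, $W$ is generated over $k[u^{\pm1}]$ by the finite-dimensional space $C(X)W_0$. It is torsion-free over $k[u^{\pm1}]$ by flatness, since left multiplication by a non-zero element of $k[u^{\pm1}]$ is injective on $A$.

Consider the summand of $W$ that corresponds to the orbit of a point $x$. If $x$ is not periodic, a $k$-basis of $W(x)$ decomposes this summand into copies of $V_x$. If $x$ has period $q$, then $W(x)$ is a finitely generated torsion-free module over $k[u^{\pm q}]$. It is therefore free, and a basis again decomposes the summand into copies of $V_x$. Thus $W\cong V_{x_1}\oplus\cdots\oplus V_{x_r}$. Such a sum has at least $4^r$ classes of almost invariant subspaces, so $r=1$.
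\end{proof}

From here until the end of Section \ref{sec:main} we fix two systems whose algebras
\[A=A(X,T)=\bigoplus_iu^iC(X)\qquad\text{and}\qquad B=A(Y,S)=\bigoplus_jv^jC(Y)\]
are Morita equivalent. We may then identify $A$ with $eM_n(B)e$ for a full idempotent $e\in M_n(B)$, and the equivalence of module categories is $V\mapsto eV^n$. An isomorphism corresponds to the case $n=1$, $e=1$.

For $y\in Y$, set
\[W_y=eV_y^n,\qquad W_y^{\geq j}=e(V_y^{\geq j})^n,\qquad W_y^{\leq j}=e(V_y^{\leq j})^n.\]
Let $\delta_{j,\nu}\in V_y^n$ have $\delta_j$ in the $\nu$-th coordinate and zero elsewhere. The support of a vector of $V_y^n$ is the union of the supports of its coordinates. Fix $c\geq1$ such that all entries of the matrices $e$, $u$ and $u^{-1}$ have band $c$ in $B$.

Since $e$ is full, there are finitely many rows $b_l$ and columns $b_l'$ over $B$ with $\sum_lb_leb_l'=1$. Consequently, for every row $b$ over $B$ and every $\eta\in W_y$,
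\begin{equation}\label{eq:full}
b\eta=\sum_lb_l\,(eb_l'be)\,\eta,\qquad\text{where } eb_l'be\in A.
\end{equation}

\begin{proposition}\label{prop:orbit}
Let $y\in Y$. Every almost invariant subspace of the $A$-module $W_y$ is commensurable with $0$, $W_y^{\geq0}$, $W_y^{\leq0}$ or $W_y$. Moreover, $W_y\cong V_x$ for some $x\in X$.
\end{proposition}

\begin{proof}
Let $U\subseteq W_y$ be almost invariant, and put $\widehat U=\sum_lb_lU\subseteq V_y$. By \eqref{eq:full}, for each row $b$ the space $bU$ is contained in $\widehat U$ modulo a finite-dimensional subspace. Taking for $b$ the left multiples of the $b_l$, we see that $\widehat U$ is almost invariant under $B$. Taking the coordinate rows, we see that $U=eU$ is contained in $e\widehat U^n$ modulo a finite-dimensional subspace.

Conversely, $e\widehat U^n$ is a finite sum of subspaces of the form $aU$ with $a\in A$. Hence $U\sim e\widehat U^n$, and the first claim follows from Lemma \ref{lem:ends}.

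Being non-zero, finitely generated and flat are Morita invariant properties, so $W_y$ has them by (O1). If $W_0\subseteq W_y$ is supported in $[-N,N]$, then $\sum_{j<m}u^jW_0$ is supported in $[-N-cm,N+cm]$. So condition (ii) of Proposition \ref{prop:char} holds with $K=2cn$, and that proposition gives the second claim.
\end{proof}

Call $\xi\in W_y$ a \emph{generator} if $\{u^i\xi\}_{i\in\Z}$ is a basis of $W_y$. By Proposition \ref{prop:orbit}, $W_y$ is free of rank one over $k[u^{\pm1}]$. So generators exist, any two of them differ by a factor in $k^\times u^{\Z}$, and \emph{every generator is an eigenvector of $C(X)$}.

\begin{lemma}\label{lem:escape}
Let $\xi$ be a generator of $W_y$. The supports of the vectors $u^i\xi$ tend to one of $+\infty$ and $-\infty$ as $i\to+\infty$, and to the other as $i\to-\infty$.
\end{lemma}

\begin{proof}
Put $U=\spn\{u^i\xi\ |\ i\geq0\}$ and $U'=\spn\{u^i\xi\ |\ i\leq0\}$. By Lemma \ref{lem:ends} and Proposition \ref{prop:orbit}, one of these is commensurable with $W_y^{\geq0}$ and the other with $W_y^{\leq0}$. We show that if $U\sim W_y^{\geq0}$, then the supports tend to $+\infty$ as $i\to+\infty$. The other three cases are symmetric.

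The supports of the vectors in $U$ have a common lower bound, so $\sum_lb_lU\subseteq V_y^{\geq-N}$ for some $N$. Fix $m\in\Z$, and let $b$ be $v^{-m}$ times a coordinate row. Since $\xi$ is an eigenvector of $C(X)$, for large $i$ all the vectors $(eb_l'be)u^i\xi$ lie in $U$. Then $bu^i\xi\in V_y^{\geq-N}$ by \eqref{eq:full}. In other words, for large $i$ every coordinate of $u^i\xi$ is supported in $[m-N,\infty)$.
\end{proof}

\section{Continuity in the base point}\label{sec:cont}

We now let $y$ vary. A column $g\in eB^n$ determines vectors $g\delta_j\in W_y$ for every $y\in Y$ and $j\in\Z$. The argument below never uses generators of $C(X)$, which need not be finitely generated.

\begin{lemma}\label{lem:open}
For $g\in eB^n$, the set of points $y$ such that $g\delta_0$ is a generator of $W_y$ is open.
\end{lemma}

\begin{proof}
Suppose that $g\delta_0$ is a generator at $y_0$. Then there are Laurent polynomials $q_{j,\nu}$ with
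\begin{equation}\label{eq:window}
e\delta_{j,\nu}=q_{j,\nu}(u)g\delta_0\qquad(|j|\leq c,\ 1\leq\nu\leq n).
\end{equation}
By (O4), these equalities hold for all $y$ in a neighbourhood of $y_0$. Fix such a $y$ and a generator $\xi$ of $W_y$, and write $g\delta_0=q(u)\xi$. We must show that $q$ is a unit of $k[u^{\pm1}]$.

If it is not, then $q$ has a non-zero root $\lambda$ in an algebraic closure $\bar k$ of $k$. Define a $k$-linear map $\varphi:V_y^n\to\bar k$ by $\varphi(\eta)=p(\lambda)$, where $e\eta=p(u)\xi$. Then $\varphi\circ u=\lambda\varphi$. By \eqref{eq:window}, $\varphi(\delta_{j,\nu})=0$ for $|j|\leq c$.

Let $\varphi^+$ be the linear map that agrees with $\varphi$ on $\delta_{j,\nu}$ for $j>0$ and vanishes on it for $j\leq0$. If $j>0$, then $u\delta_{j,\nu}$ is supported in $(-c,\infty)$, where $\varphi^+=\varphi$. If $j\leq0$, it is supported in $(-\infty,c]$, where $\varphi^+=0$. Hence $\varphi^+\circ u=\lambda\varphi^+$, and so
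\[\varphi^+(u^i\xi)=\lambda^i\varphi^+(\xi)\qquad(i\in\Z).\]
By Lemma \ref{lem:escape}, some $u^i\xi$ is supported in the negative integers, which forces $\varphi^+(\xi)=0$. By the same lemma, some $u^i\xi$ is supported in the positive integers, and for this $i$ we get $\varphi^+(u^i\xi)=\varphi(u^i\xi)=\lambda^i\neq0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:section}
After replacing $S$ by a flip, there are a column $g\in eB^n$, a continuous map $h:Y\to X$ and a height function $d$ on $(Y,S)$ such that, for every $y\in Y$:
\begin{enumerate}[(i)]
\item $g\delta_0$ is a generator of $W_y$;
\item $fg\delta_0=f(h(y))\,g\delta_0$ for all $f\in C(X)$;
\item $g\delta_1\in k^\times u^{d(y)}g\delta_0$, and $h(Sy)=T^{d(y)}h(y)$.
\end{enumerate}
If $n=1$ and $e=1$, then $d$ is the constant function $1$.
\end{proposition}

\begin{proof}
There are four steps.

\medskip
\noindent$\bullet$ A continuous choice of generators.
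\medskip

By (O4), every generator of $W_y$ has the form $g\delta_0$ with $g\in eB^n$. By Lemma \ref{lem:open} and compactness, there are a finite clopen partition $\{Y_l\}$ of $Y$ and columns $g_l$ such that $g_l\delta_0$ is a generator at every point of $Y_l$. Then $g=\sum_lg_l1_{Y_l}$ satisfies (i).

Write $\xi_j=g\delta_j\in W_y$. The isomorphism $W_{S^jy}\to W_y$ given by (O2) carries $g\delta_0$ to $\xi_j$, so $\xi_j$ is a generator of $W_y$. Hence
\[\xi_j\in k^\times u^{\tau_j(y)}\xi_0\]
for a unique integer $\tau_j(y)$. The functions $\tau_j$ are continuous by (O4), and they satisfy
\[\tau_{j+j'}(y)=\tau_j(y)+\tau_{j'}(S^jy).\]

By (O4), the coordinates of $e\delta_{j,\nu}$ in the basis $\{u^i\xi_0\}$ are locally constant functions of $y$. By compactness, there is therefore an integer $C\geq1$ such that $|\tau_1|\leq C$ and, for all $y$, $j$ and $\nu$,
\begin{equation}\label{eq:uniform}
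\xi_j\text{ is supported in }[j-C,j+C],\qquad e\delta_{j,\nu}\in\spn\{u^i\xi_0\ |\ |i-\tau_j(y)|\leq C\}.
\end{equation}
Here one chooses $C$ for $j=0$, and the general case follows by applying this at the point $S^jy$.

\medskip
\noindent$\bullet$ The flip.
\medskip

The non-zero vector $\xi_j$ is supported in $[j-C,j+C]$. Being a multiple of $u^{\tau_j(y)}\xi_0$, it is also supported within distance $C+c|\tau_j(y)|$ of $0$. Hence
\[|j|\leq2C+c|\tau_j(y)|.\]
In particular, there is $j_0\geq 1$ such that $|\tau_j(y)|>C$ for all $y$ and all $j\geq j_0$. Consecutive values of $\tau_j(y)$ differ by at most $C$, so the sign $o(y)$ of $\tau_j(y)$ is the same for all $j\geq j_0$.

The function $o$ is continuous. It is $S$-invariant because $\tau_{j+1}(y)=\tau_1(y)+\tau_j(Sy)$. Since $\tau_{-j}(y)=-\tau_j(S^{-j}y)$, the sign of $\tau_{-j}(y)$ is $-o(y)$ for $j\geq j_0$. We now replace $S$ by $S^{-1}$, and $v$ by $v^{-1}$, on the set $\{o=-1\}$. At the points of this set, the only effect is to replace the index $j$ by $-j$. From now on,
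\begin{equation}\label{eq:drift}
\tau_j(y)\to+\infty\text{ as }j\to+\infty,\text{ uniformly in }y.
\end{equation}

\medskip
\noindent$\bullet$ A relative dimension.
\medskip

Put $U_i=\spn\{u^l\xi_0\ |\ l\geq i\}\subseteq W_y$. Given $i\geq0$, by \eqref{eq:drift} there is $j\geq0$ with $|i-\tau_j(y)|\leq C$, and then $j\geq i/C-1$. The vector $u^i\xi_0$ is a multiple of $u^{i-\tau_j(y)}\xi_j$, so it is supported in $[j-C-cC,\infty)$. A vector of $W_y$ supported in $[0,\infty)$ lies in $W_y^{\geq0}$. Therefore there is $I$, independent of $y$, with $U_I\subseteq W_y^{\geq0}$.

By \eqref{eq:uniform} and \eqref{eq:drift}, there is also $J\geq0$, independent of $y$, with $W_y^{\geq J}\subseteq U_I$. Define
\[m(y)=I-\dim\big(W_y^{\geq0}/U_I\big).\]
This number does not change when $I$ is increased. The quotient is spanned by the images of the vectors $e\delta_{j,\nu}$ with $0\leq j<J$, and the coordinates of these vectors in the basis $\{u^i\xi_0\}$ are locally constant in $y$. Hence $m$ is continuous.

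Now let
\[d(y)=\dim\big(W_y^{\geq0}/W_y^{\geq1}\big)\geq0.\]
The isomorphism $W_{Sy}\to W_y$ carries $W_{Sy}^{\geq0}$ to $W_y^{\geq1}$, and $U_I$ to $U_{I+\tau_1(y)}$. So, for large $I$,
\[m(Sy)=I-\dim\big(W_y^{\geq1}/U_{I+\tau_1(y)}\big)=m(y)+d(y)-\tau_1(y).\]
That is, $d=\tau_1+m\circ S-m$. Thus $d$ is continuous, and it is a height function by \eqref{eq:drift}. If $n=1$ and $e=1$, then $d=1$ by its definition.

\medskip
\noindent$\bullet$ Normalization.
\medskip

Replace $g$ by $\sum_iu^ig1_{m^{-1}(i)}$. This replaces $g\delta_0$ by $u^{m(y)}g\delta_0$. So (i) still holds, and $\tau_1$ becomes $d$, which is the first part of (iii).

Since $g\delta_0$ is an eigenvector of $C(X)$, there is a unique point $h(y)$ satisfying (ii). For each $f\in C(X)$, the function $f\circ h$ is locally constant by (O4), so $h$ is continuous. Finally, $g\delta_1$ is an eigenvector for both $h(Sy)$ and $T^{d(y)}h(y)$, so these two points are equal.
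\end{proof}

\section{The groupoid as an invariant of the algebra}\label{sec:main}

We keep the notation of Proposition \ref{prop:section}. In particular, $S$ has been replaced by a flip, $\tau_1=d$, and $W_y\cong V_{h(y)}$ by an isomorphism that sends $u^ig\delta_0$ to $\delta_i$.

\begin{proposition}\label{prop:conj}
The map $H:Y^d\to X$ given by $H(y,l)=T^lh(y)$ is a conjugacy from $(Y^d,S^d)$ to $(X,T)$.
\end{proposition}

\begin{proof}
The map $H$ is continuous, and $H\circ S^d=T\circ H$ by Proposition \ref{prop:section}(iii). Since both spaces are compact and Hausdorff, it is enough to show that $H$ is bijective.

Let $x\in X$. Proposition \ref{prop:orbit}, with the roles of $A$ and $B$ exchanged, shows that the $B$-module corresponding to $V_x$ is isomorphic to $V_y$ for some $y\in Y$. Then $V_x\cong W_y\cong V_{h(y)}$, so $x$ lies in the orbit of $h(y)$ by (O2). The orbit of $y$ meets $\{d>0\}$, so the image of $H$ meets the orbit of $x$. This image is invariant under $T^{\pm1}$, and hence contains $x$.

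Now suppose that $H(y,l)=H(y',l')$. Then $h(y)$ and $h(y')$ lie in the same orbit, so $W_y\cong W_{y'}$. Therefore $V_y\cong V_{y'}$, and $y$ and $y'$ lie in the same orbit. It follows that $(y',l')=(S^d)^i(y,l)$ for some $i\in\Z$, and then $T^ih(y)=h(y)$.

By (O3), $W_y$ has an automorphism that sends $g\delta_0$ to $u^ig\delta_0$. It is induced by an automorphism of $V_y$, which by (O3) is a scalar multiple of the translation by some $j$ with $S^jy=y$. This translation sends $g\delta_0$ to $g\delta_j\in k^\times u^{\tau_j(y)}g\delta_0$. Hence $i=\tau_j(y)$. As $\tau_1=d$ and $S^jy=y$, the definition of $S^d$ gives $(S^d)^{\tau_j(y)}(y,l)=(y,l)$. We conclude that $(y',l')=(y,l)$.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $\theta:A(X,T)\to A(Y,S)$ be an isomorphism. After replacing $S$ by a flip, there are a homeomorphism $h:Y\to X$ with $h\circ S=T\circ h$, a nowhere vanishing function $\kappa\in C(Y)$ and a unit $g\in A(Y,S)$ such that
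\[\theta(f)=g\,(f\circ h)\,g^{-1}\quad(f\in C(X)),\qquad\theta(u)=g\,v\kappa\,g^{-1}.\]
\end{proposition}

\begin{proof}
Identify $A$ with $B$ through $\theta$, so that $n=1$, $e=1$ and $d=1$. Proposition \ref{prop:conj} says that $h$ is a conjugacy.

For each $y$ we have $g\delta_j\in k^\times u^jg\delta_0$, so $g$ acts bijectively on $V_y$. By (O4) and compactness, there is $g'\in B$ with $gg'\delta_0=\delta_0$ at every $y$, that is, $gg'=1$. Then $g(g'g-1)=0$. Since $g$ is injective on every $V_y$, we also have $g'g=1$.

By Proposition \ref{prop:section}, at each $y$ we have
\[g^{-1}fg\,\delta_0=f(h(y))\delta_0,\qquad g^{-1}ug\,\delta_0=\kappa(y)\delta_1\]
for some $\kappa(y)\in k^\times$. By (O4), $\kappa$ is locally constant, $g^{-1}fg=f\circ h$ and $g^{-1}ug=v\kappa$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $k$ be a field. Consider two reversible labelled spaces, with shifts $(X,T)$ and $(Y,S)$, groupoids $\Gamma_1$ and $\Gamma_2$, and algebras $L_1\cong A(X,T)$ and $L_2\cong A(Y,S)$ over $k$.
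\begin{enumerate}[(a)]
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $L_1$ and $L_2$ are isomorphic;
\item $\Gamma_1$ and $\Gamma_2$ are isomorphic;
\item $(X,T)$ is conjugate to a flip of $(Y,S)$.
\end{enumerate}
Moreover, every isomorphism $L_1\to L_2$ is a diagonal-preserving isomorphism followed by an inner automorphism.
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $L_1$ and $L_2$ are Morita equivalent;
\item $\Gamma_1$ and $\Gamma_2$ are equivalent;
\item $(X,T)$ is Kakutani equivalent to a flip of $(Y,S)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, (iii) implies (ii) by Subsection \ref{sub:equiv}. Isomorphic groupoids have isomorphic Steinberg algebras, and equivalent Hausdorff ample groupoids have Morita equivalent Steinberg algebras \cite{CS}. So (ii) implies (i). The remaining assertions are Proposition \ref{prop:iso} for part (a) and Proposition \ref{prop:conj} for part (b).
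\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Minimal systems}

If $(X,T)$ is infinite and minimal, then $A(X,T)$ is simple \cite{Nek} and its centre is $k$. A ring isomorphism between two such algebras restricts to an automorphism of $k$. It becomes $k$-linear after composition with a field automorphism applied to the coefficients. For infinite minimal systems, therefore,
\[A(X,T)\cong A(Y,S)\text{ as rings}\iff T\text{ is conjugate to }S\text{ or to }S^{-1}.\]

By Theorem \ref{thm:main} and \cite{BCM}, reversible labelled spaces with isomorphic algebras over some field have isomorphic C*-algebras. The converse is far from true.

\begin{corollary}
There are labelled spaces, indexed by $t\in[0,\infty]$, whose C*-algebras are all isomorphic to the Bunce--Deddens algebra of type $2^\infty$, and whose algebras over any fixed field are simple and pairwise non-isomorphic as rings. These algebras fall into uncountably many Morita equivalence classes.
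\end{corollary}

\begin{proof}
By \cite{BH}, for each $t\in[0,\infty]$ there is a Cantor minimal system of entropy $t$ that is strongly orbit equivalent to the dyadic odometer. Strongly orbit equivalent Cantor minimal systems have isomorphic C*-crossed products \cite{GPS}. Since a homeomorphism and its inverse have the same entropy, the algebras over $k$ are pairwise non-isomorphic. A Cantor system has only countably many height functions, so by Proposition \ref{prop:conj} each Morita class contains only countably many of these algebras.
\end{proof}

Let $N(T)$ be the group of homeomorphisms $h$ of $X$ with $hTh^{-1}=T^{\pm1}$. Let $H^1(T,k^\times)$ be the group of units of $C(X)$ modulo those of the form $(\lambda\circ T)/\lambda$.

\begin{corollary}
If $(X,T)$ is infinite and minimal, then the outer automorphism group of the $k$-algebra $A(X,T)$ is $H^1(T,k^\times)\rtimes\big(N(T)/\langle T\rangle\big)$.
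\end{corollary}

\begin{proof}
The group $N(T)$ acts by $f\mapsto f\circ h^{-1}$ and $u\mapsto u^{\pm1}$. A unit $\kappa$ of $C(X)$ acts by $f\mapsto f$ and $u\mapsto u\kappa$. Together they form a semidirect product, which maps onto the outer automorphism group by Proposition \ref{prop:iso}.

Suppose that an element of this semidirect product is conjugation by a unit $g$. The eigenspaces of $C(X)$ in $V_x$ are the lines $k\delta_i$, so $g$ permutes these lines. Since $g$ conjugates $u$ into $u^{\pm1}C(X)$, the permutation is a translation or a reflection of $\Z$. As $g$ has finite band, it is a translation. The amount of translation is a continuous invariant function of $x$, and hence a constant $m$. Thus $g=u^m\lambda$ for a unit $\lambda$ of $C(X)$. Conjugation by such elements gives exactly the subgroup generated by $T$ and the functions $(\lambda\circ T)/\lambda$.
\end{proof}

\subsection{One-sided subshifts}

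Let $(X,T)$ be an infinite minimal two-sided subshift over a finite alphabet. Let $X^+$ be the corresponding one-sided subshift; its shift map $\sigma$ is surjective and minimal. Form the labelled space with vertex set $X^+$, an edge labelled $a$ from $az$ to $z$ whenever $az\in X^+$, and $\mathscr{B}$ the Boolean algebra generated by the sets
\[\{\beta z\in X^+\ |\ \alpha z\in X^+\},\qquad\alpha,\beta\text{ finite words}.\]
Its algebra $\mathcal{A}_k(X)$ is the subshift algebra of \cite{BCGW2}, the algebraic version of the Carlsen--Matsumoto algebra. This labelled space is not reversible.

Here $r(F,\alpha)=\{z\ |\ \alpha z\in F\}$. The algebra is unital and generated by the $s_a$ and $s_a^*$, and $p_{Z_w}=s_ws_w^*$ for the cylinder $Z_w$ of a word $w$. Quotients like the one below are familiar for the C*-algebras of subshifts; we include a proof over a field.

\begin{lemma}\label{lem:quot}
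The algebra $\mathcal{A}_k(X)$ has a unique maximal ideal, and the quotient by this ideal is isomorphic to $A(X,T)$.
\end{lemma}

\begin{proof}
We first show that, for each $m\geq1$, the open set $O_m$ of points with exactly one preimage under $\sigma^m$ is non-empty. If it is empty, then finitely many closed sets $\{z\ |\ \alpha z,\beta z\in X^+\}$, with $\alpha\neq\beta$ of length $m$, cover $X^+$. One of them contains a non-empty open set $O$. Then $X^+\setminus\alpha O$ is a proper closed set that $\sigma^m$ maps onto $X^+$. So some proper closed set $F$ satisfies $\sigma(F)=X^+$. This $F$ contains orbit segments of every length, and hence a whole forward orbit, contradicting minimality.

Let $D=\bigcup_{a\neq b}r(a)\cap r(b)$ be the set of points with at least two preimages, and let $I$ be the ideal generated by $p_D$. We claim that if $J$ is an ideal with $I+J=\mathcal{A}_k(X)$, then $J=\mathcal{A}_k(X)$.

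Indeed, modulo $J$ the unit is a finite sum of terms $s_\alpha p_Fs_\beta^*p_D\,x$. Let $l$ bound the lengths of the words $\alpha$ and $\beta$ that occur, and choose a non-empty cylinder $Z_w$ with $\sigma^l(Z_w)\subseteq O_{2l+1}$. We have
\[p_{Z_w}s_\alpha p_Fs_\beta^*p_D=s_\alpha p_{F'}s_\beta^*,\qquad F'=\{z\in F\ |\ \alpha z\in Z_w,\ \beta z\in D\}.\]
If $z\in F'$, then $\sigma^l(\alpha z)$ has two preimages under $\sigma^{2l+1}$, which is impossible. Hence $F'=\emptyset$ for every term, and $p_{Z_w}\in J$. By minimality, there is $N$ such that every word $\gamma$ of length $N$ in the language of $X$ contains $w$. Then $1=\sum_\gamma s_\gamma s_\gamma^*\in J$, proving the claim. It follows that $I$ is proper and is contained in every maximal ideal.

Modulo $I$, the idempotents $p_{r(a)}$ are orthogonal with sum $1$. It follows that $t=\sum_as_a$ is invertible modulo $I$, with inverse $\sum_as_a^*$, and that $t$ normalizes the image of the diagonal. Put $f_a=s_as_a^*$. Modulo $I$, the idempotents $t^jf_at^{-j}$ commute, for each $j$ they are orthogonal with sum $1$, and
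\[\prod_{j=0}^{m-1}t^jf_{a_j}t^{-j}=s_\alpha s_\alpha^*\qquad(\alpha=a_0\cdots a_{m-1}).\]
This product vanishes when $\alpha$ is not in the language of $X$. So there is a unital homomorphism $A(X,T)\to\mathcal{A}_k(X)/I$ that sends $u$ to $t^{-1}$ and the indicator function of $\{x_0=a\}$ to $f_a$. It is surjective because $s_a=f_at$ and $s_a^*=t^{-1}f_a$ modulo $I$. It is injective because $A(X,T)$ is simple. Therefore $I$ is the unique maximal ideal.
\end{proof}

\begin{corollary}
Let $(X,T)$ and $(Y,S)$ be infinite minimal subshifts over finite alphabets. If $\mathcal{A}_k(X)$ and $\mathcal{A}_k(Y)$ are isomorphic as rings, then $T$ is conjugate to $S$ or to $S^{-1}$. If they are Morita equivalent, then $T$ is Kakutani equivalent to $S$ or to $S^{-1}$.
\end{corollary}

\begin{proof}
An isomorphism or a Morita equivalence matches the unique maximal ideals and passes to the quotients. Now apply Lemma \ref{lem:quot}, Theorem \ref{thm:main} and the remark on ring isomorphisms at the start of this section.
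\end{proof}

\end{document}
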